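\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ub}{\bar u}
\newcommand{\yb}{\bar y}
\newcommand{\qb}{\bar q}
\newcommand{\T}{\mathbf T}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Transversity GPDs in Electroproduction of Two Vector Mesons\\ at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the one-loop nucleon vertex for the electroproduction of two vector mesons separated by a large rapidity gap, for chiral-odd and chiral-even GPDs. Its collinear poles and its rapidity logarithm factorize, and its end-point integrals converge. Combined with the known photon impact factor, it gives the next-to-leading order amplitude, which probes the transversity GPDs also for $|x|\geq\xi$.
\end{abstract}

\section{Introduction}

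The chiral-odd Generalized Parton Distributions (GPDs) describe the transverse spin of quarks in the nucleon. They drop out of single meson electroproduction at leading twist \cite{DGP}. Ivanov, Pire, Szymanowski and Teryaev \cite{IPST} proposed to reach them through
\begin{equation}\label{procT}
\gamma^*(q)\;p(p_2)\to\rho^0_L(q_\rho)\;\rho^+_T(p_\rho)\;n(p_2')\;,
\end{equation}
with a large rapidity gap between the mesons. The corresponding chiral-even reference process is
\begin{equation}\label{procL}
\gamma^*(q)\;p(p_2)\to\rho^0_L(q_\rho)\;\rho^+_L(p_\rho)\;n(p_2')\;.
\end{equation}
The Born amplitudes factorize and involve only the ERBL region $|x|<\xi$. Cross sections were estimated in \cite{EPS,PS,CPS}. Ref.~\cite{IPST} left open whether factorization, and in particular the cancellation of end-point singularities, survives radiative corrections.

Related reactions sensitive to transversity are also known only at Born level \cite{other,NPSW}. According to \cite{NPSW}, the only $2\to3$ GPD process computed at one loop is diphoton photoproduction \cite{diphoton}, which is chiral-even. There are general factorization arguments at fixed angle \cite{QY}, but some channels with gluon GPDs violate factorization \cite{NSSW}.

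Here we compute the one-loop correction to the $p\to\rho^+n$ vertex of (\ref{procT}) and (\ref{procL}) and show that it factorizes. We then join it to the one-loop $\gamma^*\to\rho_L^0$ impact factor of \cite{BGISW}. To our knowledge this is the first next-to-leading order amplitude for a process that measures chiral-odd GPDs at leading twist. We use light-front perturbation theory \cite{LF} and the high-energy expansion in Wilson lines \cite{Bal}.

The hard scale is the transverse momentum $\vec p$ of the $\rho^+$, which is supplied by the two-gluon (Pomeron) exchange. With $s_1=(q_\rho+p_\rho)^2$ we take
\[
s_1\gg\vec p^{\;2}\gg\Lambda^2_{QCD},\,|t|\;,\qquad \tau=Q^2/\vec p^{\;2}>0\;,\qquad 0<\xi<1\;,
\]
and keep the leading power. Quarks are massless.

\section{The scattering amplitude}

\subsection{The factorized form}

The nucleon moves along the plus direction. Plus momenta are measured in units of $p_\rho^+$. Transverse momenta and the scale $\mu$ are measured in units of $|\vec p\,|$. Transverse vectors are written as complex numbers, with $\vec p=1$, and $\ub=1-u$.

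The nucleon emits a $u$ quark ($q$) and a $d$ antiquark ($\qb$) with plus momenta $y=(x+\xi)/2\xi$ and $\yb$. They enter the $\rho^+$ with fractions $u$ and $\ub$. Their helicities $h,h'$ are conserved. We set
\[
\eta=0\ \hbox{ for } h=h'\ \ (\rho_T)\;,\qquad \eta=1\ \hbox{ for } h=-h'\ \ (\rho_L)\;.
\]
Let $\phi(u)$ be the $\rho^+$ Distribution Amplitude (DA) and $H(y)$ the nucleon matrix element for these helicities. For $\eta=0$ it is the matrix element of $\bar d\,i\sigma^{+i}u$, that is $H_T^u-H_T^d$ if the other chiral-odd GPDs are neglected. We assume that the DAs are bounded by a constant times $u\ub$, and that $H$ is H\"older continuous with some exponent $0<\gamma<1$.

Each helicity configuration contributes ${\cal M}={\cal N}A$, where ${\cal N}$ is the Born prefactor of Eqs.~(14) and (20) of \cite{EPS}. The Born term is
\begin{equation}\label{born}
A_0=\int_0^1du\,\phi(u)H(u)F(u)\;,\qquad F(k)=\frac{J(k)}{|k|^2|1-k|^2}\;.
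\end{equation}
Here $J(k)$ is the $\gamma^*\to\rho_L^0$ impact factor for gluon momenta $k$ and $1-k$ \cite{IPST}:
\begin{align*}
J_L&\propto\int_0^1dz\,z\bar z\,\phi_\parallel(z)\,[f_L(z)+f_L(\bar z)-f_L(k-z)-f_L(k-\bar z)]\;,\\
J_T&\propto\int_0^1dz\,(2z-1)\phi_\parallel(z)\,[f_T(z)-f_T(\bar z)+f_T(k-z)-f_T(k-\bar z)]\;,
\end{align*}
with $f_L(\ell)=1/(|\ell|^2+\tau z\bar z)$ and $f_T(\ell)=(\vec\varepsilon\cdot\vec\ell\,)f_L(\ell)$. For $\tau>0$ the integrands and their $k$ derivatives are bounded. Hence $J$ is bounded and Lipschitz. Since $J(k)=J(1-k)$ and $J(0)=0$,
\begin{equation}\label{Fbound}
|F(k)|\leq \hbox{const}\;|k(1-k)|^{\gamma-2}\;.
\end{equation}
We define
\begin{gather}
\av{X}=\int\frac{d^2k}{\pi}F(k)X(k)\;,\qquad
G(u)=\int\frac{d^2k}{\pi}\,\frac{F(k)-\theta(\mu-|k-u|)F(u)}{|k-u|^2}\;,\nonumber\\
B(u)=G(u)+F(u)\ln\frac{\mu^2}{u\ub}+\av{\Big(\frac1u-\frac1{\ub}\Big)\re\frac1{k-u}-\frac1{u\ub}}\;.\label{B}
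\end{gather}

Gluons with plus momentum above a small cutoff $\sigma$ are assigned to the nucleon vertex, and the others to the Pomeron. Our result, in the $\overline{\rm MS}$ scheme with $N$ colours, is
\begin{equation}\label{main}
\boxed{\;A=\int_0^1\!du\,\phi(u)\Big\{H(u)F_\sigma(u)+\frac{\alpha_s}{2\pi}H(u)Z(u)
+\frac{\alpha_s}{2\pi}\int\! dy\,\big[H(y)K(y,u)-\theta(y\yb)H(u)S(y,u)\big]\Big\}\;}
\end{equation}
The one-loop Pomeron factor $F_\sigma$ is given in (\ref{Fsigma}) below, and
\begin{align}
Z&=NB(u)\ln\frac{u\ub}{\sigma^2}+F(u)\Big[N\Big(\frac{2\pi^2}3-3-\ln^2\frac u{\ub}\Big)+\frac4N-3C_F\ln\frac{\mu^2}{u\ub}\Big]\;,\label{Z}\\
S&=\frac1{|y-u|}\Big[NB(u)-NF(u)\ln\frac{\mu^2}{u\ub}+\frac{F(u)}N\ln\frac{\mu^2}{(y-u)^2}\Big]\;.\label{S}
\end{align}
For $y>u$ the kernel is $K=K_1+\theta(1-y)K_E+\theta(y-1)K_D$, with
\begin{align}
K_1&=C_F\big[vG(u)+\eta rF(u)\big]-\frac Nc\av{W(k-u,\yb)-W(-u,\yb)}-\frac{\eta C_F\av1}{\ub\yb}\;,\label{K1}\\
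K_E&=C_F\big[v'G(y)+\eta r'F(y)\big]+\frac{\av{W(k-u,k-y)}}{Nc}-\frac Nc\av{W(-u,k-y)}-\frac{\eta C_F\av1}{uy}\;,\label{KE}\\
K_D&=\frac1{2N}\av{\Psi(u-k,k-1)-\Psi(u,-k)}-\frac{C_F\av1}{c\,uy}\;.\label{KD}
\end{align}
In $K_1$, $1/\yb$ means $1/(\yb-i0)$. For $y<u$ one has $K_{hh'}(y,u)=K_{h'h}(\yb,\ub)$. The notation is
\[
c=y-u,\quad e=y-1,\quad r=\frac uy,\quad r'=\frac{\yb}{\ub},\quad v=r\Big(\frac1c+\eta\Big),\quad v'=r'\Big(\frac1c+\eta\Big),
\]
\begin{equation}\label{WPsi}
W(a,b)=\frac12\Big(\frac{\omega_+}{ab^*}+\frac{\omega_-}{a^*b}\Big),\qquad
\Psi(\ell,\ell')=\frac{\dfrac v{u\ub}-\dfrac1{ce}\Big(\omega_+\dfrac{\ell'}{\ell}+\omega_-\dfrac{\ell'^*}{\ell^*}\Big)}{|\ell|^2/u+|\ell+\ell'|^2/\ub+|\ell'|^2/e}\;.
\end{equation}
The weights are $(\omega_+,\omega_-)=(1,rr')$ for $(h,h')=(+,+)$ and $(r',r)$ for $(+,-)$. Reversing both helicities exchanges $\omega_+$ and $\omega_-$. The rest of this section derives (\ref{main}) and shows that its integrals over $Z$, $K$ and $S$ converge.

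\subsection{The diagrams}

We scatter on-shell collinear partons, in the gauge $A^+=0$, off the field of the $\gamma^*\to\rho^0$ system. This field is a shock wave at $x^+=0$. The amplitude is the overlap of the dressed initial and final states, with a Wilson line $U$ for each parton that crosses the shock.

Only two-gluon exchange is needed. Indeed, writing $U=e^{iw}$ as in \cite{CH}, the cubic term of the photon's dipole ${\rm Tr}\,U_1U_2^\dagger$ contains only $d^{abc}$. It is $C$-odd and cannot produce a $\rho^0$.

Let $[ij]$ mean that parton $i$ receives $k$ and parton $j$ receives $1-k$, with weight $F(k)$. In the normalization (\ref{born}), and including the factor $C_F$ of the additional gluon, the shock acts as
\[
-\sum_{i<j}\T_i\cdot\T_j\,[ij]-\frac12\sum_i\T_i^2\,[ii]\;,
\]
where $\T_i$ are the colour generators. For $y>1$ the incoming $\qb$ becomes an outgoing quark $d$. The states that can cross the shock then give
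\begin{equation}\label{colour}
\begin{array}{ll}
q\qb:& C_F\big([q\qb]-\frac12[qq]-\frac12[\qb\qb]\big)\;,\\[3pt]
q\qb g:& -\frac1{2N}[q\qb]+\frac N2\big([qg]+[g\qb]-[gg]\big)-\frac{C_F}2\big([qq]+[\qb\qb]\big)\;,\\[3pt]
q:& -\frac{C_F}2[qq]\;,\\[3pt]
qg:& \frac N2\big([qg]-[gg]\big)-\frac{C_F}2[qq]\;,\\[3pt]
q\qb d:& C_F\big([q\qb]-\frac12[qq]-\frac12[\qb\qb]-\frac12[dd]\big)+\frac1{2N}\big([qd]-[d\qb]\big)\;.
\end{array}
\end{equation}
In the last line we used that $d\qb$ is created as an octet and that $q\qb$ ends as a singlet.

We take the measure $dk^+d^2k/(2\pi)^3$ for quarks, with an extra $1/2k^+$ for gluons. Consider a quark of plus momentum $a$ that splits into a quark $(b,\vec k_b)$ and a gluon $(c,\vec k_g)$ of helicity $\lambda$. The vertex and the wave function are
\begin{equation}\label{vertex}
g\T\,w_\lambda\Big(\frac{\vec k_g}c-\frac{\vec k_b}b\Big)\cdot\vec\epsilon^{\,*}_\lambda\;,\qquad
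\psi=-2g\T\,w_\lambda\frac{\vec\kappa\cdot\vec\epsilon^{\,*}_\lambda}{|\kappa|^2}\;,\qquad
\vec\kappa=\frac{b\vec k_g-c\vec k_b}a\;.
\end{equation}
Here $\vec\epsilon_\pm=(1,\pm i)/\sqrt2$, and $w_\lambda=1$ if $\lambda$ has the sign of the quark helicity, $w_\lambda=b/a$ otherwise. The same expressions hold for antiquarks. Their conjugates describe absorption and, for $b<0$, pair creation. Instantaneous exchange gives $g^2\,\T_i\cdot\T_j/c^2$. All contributions below are in units of $\alpha_s/2\pi$.

\paragraph{Exchange in the ERBL region.}
For $u<y<1$ the quark emits a gluon of plus momentum $c$ and the antiquark absorbs it. The product of the two helicity factors is $\omega_\lambda$. Since $c=y\ub-u\yb$,
\begin{equation}\label{omega}
\frac{2-\omega_+-\omega_-}{c^2}=\frac{1+\eta c}{c\,y\ub}=\frac v{u\ub}=\frac{v'}{y\yb}\;.
\end{equation}
Let $k_q$ and $k_{\qb}$ be the momenta received from the shock, and put $\kappa_1=k_q-u$, $\kappa_2=\yb-k_{\qb}$.

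If the exchange occurs before the shock, the instantaneous and transverse gluons add up to $g^2\T_q\cdot\T_{\qb}\,(2-\omega_+-\omega_-)/2c^2$. The energy denominator is $-|\kappa_1|^2/2u\ub$. An exchange after the shock is the time reverse of this. If the gluon crosses the shock, one gets the product of two wave functions (\ref{vertex}) with relative momenta $\kappa_1$ and $\kappa_2$. The three cases give
\begin{equation}\label{three}
\frac v{|\kappa_1|^2}\;,\qquad\frac{v'}{|\kappa_2|^2}\;,\qquad-\frac2c\,W(\kappa_1,\kappa_2)\;,
\end{equation}
to be placed inside $\av{\dots}$. The first two are weighted with the $q\qb$ line of (\ref{colour}), and the third with the $q\qb g$ line. The arguments are
\[
\begin{array}{c|cccccc}
&[q\qb]&[qg]&[g\qb]&[gg]&[qq]&[\qb\qb]\\\hline
\kappa_1&k-u&k-u&-u&-u&\ub&-u\\
\kappa_2&k-y&\yb&k-y&\yb&\yb&-y
\end{array}
\]
By (\ref{omega}), the $[qq]$ and $[\qb\qb]$ terms sum to $C_F\av1$ times
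\begin{equation}\label{ff}
-\frac v{2\ub^2}-\frac{v'}{2\yb^2}+\frac{W(\ub,\yb)}c=-\frac\eta{\ub\yb}\;,\qquad
-\frac v{2u^2}-\frac{v'}{2y^2}+\frac{W(u,y)}c=-\frac\eta{uy}\;.
\end{equation}
This is a first check, since two gluons on the same parton act like a local current. For $\eta=1$ we recover the pion form factor kernel, and for $\eta=0$ the zero of \cite{DGP}.

The $[q\qb]$ parts of the first two terms in (\ref{three}) have collinear divergences. We evaluate them in $n=2-2\epsilon$ transverse dimensions, with anticommuting $\gamma_5$. The quark helicity factor becomes $\frac12(1+r)\delta^{ij}+\frac14(1-r)[\gamma^i,\gamma^j]$, with Euclidean $\gamma^i$, and similarly for the antiquark. The azimuthal average at the pole gives
\[
\omega_++\omega_-\to\tfrac12(1+r)(1+r')+\tfrac12(1-r)(1-r')\times
\begin{cases}1-(n-2)^2/n\;,&\eta=0\;,\\ 1-n\;,&\eta=1\;.\end{cases}
\]
Thus $v\to v-\epsilon\eta r+O(\epsilon^2)$, and likewise for $v'$. With the $\overline{\rm MS}$ pole $1/\hat\epsilon$, the two terms are
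\begin{equation}\label{coll}
C_F(v-\epsilon\eta r)\Big[G(u)-\frac{F(u)}{\hat\epsilon}\Big]+C_F(v'-\epsilon\eta r')\Big[G(y)-\frac{F(y)}{\hat\epsilon}\Big]\;.
\end{equation}
The finite parts of (\ref{three})--(\ref{coll}) add up to $K_1+K_E$.

\paragraph{Exchange in the DGLAP region.}
For $y>1$ the process is $q\to qg\to q\qb d$, and the final $d$ has no transverse momentum. The shock can act at three stages.

If it acts on $q$ alone, (\ref{vertex}) gives the same effective interaction as above. The energy denominator is now $\frac12-\frac1{2y}=-\yb/2y$, and the result is $v'/\yb^2$. If it acts on $qg$, the result is $-(2/c)W(\kappa_1,\yb)$, with the energy denominator $-\ub\yb/2c$ at the pair creation vertex. Both are the same rational functions as for $y<1$. These denominators carry $+i0$ on both sides of $y=1$, which gives the prescription $1/(\yb-i0)$.

If the shock acts on $q\qb d$, let $\ell$ and $\ell'$ be the momenta of $q$ and $d$ just before it. The interaction is
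\[
g^2\,\T_q\cdot\T_{\qb}\Big[\frac1{c^2}-\frac1c\sum_\lambda\omega_\lambda\frac{\vec\ell\cdot\vec\epsilon_\lambda^{\,*}}{|\ell|^2}\Big(\frac{\vec\ell}c+\frac{\vec\ell\,'}e\Big)\cdot\vec\epsilon_\lambda\Big]\;.
\]
Dividing by the three-particle energy denominator gives $\Psi(\ell,\ell')$, with $\ell=u-k_q$ and $\ell'=-k_d$. From (\ref{omega}),
\[
\Psi(\ell,0)=\frac v{|\ell|^2}\;,\qquad\Psi(u,-1)=\frac{1/c-\eta}{uy}\;.
\]
Hence the $[q\qb]$, $[qg]$, $[gg]$ and $[qq]$ terms reproduce $K_1$ and the first pole in (\ref{coll}). The $[\qb\qb]$ and $[dd]$ terms sum to $-C_F\av1/(cuy)$. Together with $[qd]$ and $[d\qb]$ they give $K_D$. The region $y<u$ follows by exchanging the roles of quark and antiquark.

As a second check, take an abelian theory with one exchanged gluon on each fermion line and $h=h'=+$. The integrands in the two regions reduce to
\begin{align*}
\frac v{|k-u|^2}+\frac{v'}{|k-y|^2}-\frac2cW(k-u,k-y)&=\frac{c\,k^*(1-k)}{y\ub\,|k-u|^2|k-y|^2}\;,\\
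\frac v{|k-u|^2}-\Psi(u-k,k-1)&=\frac{u\,k^*(1-k)}{y\,|k-u|^2\,(e\ub|k|^2+uy|1-k|^2)}\;.
\end{align*}
Both vanish at $k=0$ and $k=1$, as gauge invariance requires, and they agree at $y=1$.

\paragraph{Emission and absorption by the same line.}
These diagrams are proportional to $\delta(y-u)F(u)$, because the other line must receive its momentum from one exchanged gluon. Let the emitted gluon carry a fraction $\zeta$ of the quark's plus momentum. The shock shifts $\kappa$ by $\bar\zeta u$ if it hits the gluon, with weight $N/2$. It shifts $\kappa$ by $-\zeta u$ if it hits the quark, with weight $-1/2N$. We use
\[
\frac{(2\pi\mu)^{2\epsilon}}{\pi}\int d^n\kappa\,\frac{\vec\kappa\cdot(\vec\kappa+\vec\ell\,)}{|\kappa|^2|\kappa+\ell|^2}=\frac{c_\Gamma}\epsilon\Big(\frac{\mu^2}{|\ell|^2}\Big)^\epsilon,\qquad
c_\Gamma=(4\pi)^\epsilon\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(1-2\epsilon)}\;.
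\]
The self-energies are scaleless and turn this ultraviolet pole into a collinear one. With $L_u=\ln(u/\sigma)$, and dropping terms that vanish with $\sigma$ or $\epsilon$, the quark line gives
\begin{align}
R(u)&=\frac{c_\Gamma}\epsilon\Big(\frac{\mu^2}{u^2}\Big)^\epsilon\int_{\sigma/u}^1\frac{d\zeta}\zeta\,(1+\bar\zeta^2-\epsilon\zeta^2)\Big[\frac N2\,\bar\zeta^{-2\epsilon}-\frac1{2N}\,\zeta^{-2\epsilon}\Big]\nonumber\\
&=C_F\Big(2L_u-\frac32\Big)\Big(\frac1{\hat\epsilon}+\ln\frac{\mu^2}{u^2}\Big)+N\Big(\frac{\pi^2}3-\frac32\Big)+\frac{2-L_u^2}N\;.\label{R}
\end{align}
The antiquark line gives $R(\ub)$. There are no annihilation diagrams, since the two flavours differ.

\subsection{The collinear and rapidity singularities}

The poles of (\ref{coll}) and (\ref{R}) sum to
\[
-\frac{C_F}{\hat\epsilon}\big[F(u)V(u,y)+\theta(y\yb)F(y)V(y,u)\big]\;,
\]
where
\[
V(u,y)=\Big[\frac uy\Big(\eta+\frac1{y-u}\Big)\theta(y-u-\sigma)+(u,y\to\ub,\yb)\Big]-\delta(y-u)\Big(\ln\frac{u\ub}{\sigma^2}-\frac32\Big)\;.
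\]
For $\sigma\to0$, $(\alpha_sC_F/2\pi)V$ is the non-singlet evolution kernel at $0<u<1$ and arbitrary $y$ \cite{LF,Diehl}. It is the transversity kernel for $\eta=0$ and the chiral-even kernel for $\eta=1$. The first pole is therefore removed by the $\overline{\rm MS}$ renormalization of the GPD, including its DGLAP region. The second is removed by that of the DA. No other pole occurs.

For the limit $c\to0$ we use $\int_{|\ell|<\rho}d^2\ell\,\re[\ell(\ell-c)^*]^{-1}=\pi\ln(\rho^2/c^2)$, valid for $\rho>c$. It implies
\begin{equation}\label{soft}
\av{\re\frac1{(k-u)(k-y)^*}}-G(u)-F(u)\ln\frac{\mu^2}{c^2}
=\int\frac{d^2k}\pi\,\frac{F(k)-\theta(\rho-|k-u|)F(u)}{|k-u|^2}\,\re\frac c{k-y}\;.
\end{equation}
The right-hand side vanishes with $c$, as shown below. Since $2C_F+1/N=N$, the singular part of $K$ is exactly $S$. Direct integration gives
\[
F(u)\big[R(u)+R(\ub)\big]_{\rm finite}+\int_0^1dy\,\theta(|y-u|-\sigma)\,S(y,u)=Z(u)\;.
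\]
This establishes (\ref{main}).

All $\ln^2\sigma$ terms have cancelled, and so have the $\ln\sigma$ terms of order $1/N$. The remaining dependence is $-(\alpha_sN/\pi)B(u)\ln\sigma$. Eq.~(\ref{B}) can be rewritten as
\begin{equation}\label{BFKL}
B(u)=\lim_{\delta\to0}\Big[\av{\theta(|k-u|-\delta)\,{\cal R}}+F(u)\ln\frac{\delta^2}{u\ub}\Big],\qquad
{\cal R}=\frac1{2u^2\ub^2}\Big[\frac{\ub^2|k|^2+u^2|1-k|^2}{|k-u|^2}-1\Big].
\end{equation}
This is the non-forward BFKL kernel \cite{BFKL} acting on $F$. The dependence on $\sigma$ is thus cancelled by that of $F_\sigma$.

\subsection{The end-point integrals}

By symmetry it is enough to treat $y>u$. The range of $y$ is bounded. Put $m=u\ub$ and $m'=y\yb$, and let $\lesssim$ denote a bound up to constants and powers of $\ln m$, $\ln m'$ and $\ln c$. Rescaling $k$ near $0$ and near $1$ in (\ref{Fbound}), and using the Lipschitz property of $J$, we find
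\begin{equation}\label{est}
\int d^2k\,|F|\lesssim1\;,\qquad\int d^2k\,\frac{|F|}{|k-u|}\lesssim m^{\gamma-1}\;,\qquad|F(u)|,\ |G(u)|\lesssim m^{\gamma-2}\;.
\end{equation}
Moreover $|F(k)-F(k')|\lesssim m^{-2}|k-k'|^\gamma$ in the disc of radius $3m/4$ around $u$.

\paragraph{The region $c<m/4$.}
Take $\rho=m/2$ in (\ref{soft}). The interior of the disc $|k-u|<\rho$ contributes $\lesssim m^{-2}c^\gamma$. The exterior contributes $\lesssim c\,m^{\gamma-3}\leq m^{-2}c^\gamma$.

The bound $m^{-2}c^\gamma$ holds also for $\av{1/(k-y)-1/(k-u)}$ and for $G(y)-G(u)$. For the latter, the interior gives $m^{-2}\int_{|\ell|<\rho}d^2\ell\,\min(|\ell|,c)^\gamma/|\ell|^2$, and the exterior has a derivative $\lesssim m^{\gamma-3}$. The factors $r$, $r'$ and $\omega_\pm$ equal $1+O(c/m)$. Hence
\[
|H(y)K-H(u)S|\lesssim m^{-2}c^{\gamma-1}\;.
\]
After integrating over $c$ and multiplying by $\phi$ we are left with $m^{\gamma-1}$, which is integrable.

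\paragraph{The region $c>m/4$.}
For $y<1$ we also have $c>m'/5$. Therefore
\[
\big[m^{\gamma-1}+\theta(1-y)\,m'^{\,\gamma-1}\big]/c
\]
is integrable over $u$ and $y$. By (\ref{est}) this function bounds $\phi S$, $\phi K_E$, and the terms of $\phi K_1$ without a pole at $y=1$, including those in which $r'$ cancels $1/\yb$. For $W(k-u,k-y)$ one uses $c\leq|k-u|+|k-y|$.

In the pole terms proportional to $N$ we write $1/(c\yb)=(1/c+1/\yb)/\ub$. The coefficient $\phi\av{1/(k-u)+1/u}/\ub$ is $\lesssim m^{\gamma-1}$. The remaining $y$ integral is $\lesssim1$, because $H$ is H\"older continuous and the pole lies at least $3\ub/4$ away from the lower limit. The pole term proportional to $\eta$ has the bounded coefficient $\phi/\ub$. It is essential here that $K_1$ is the same function on both sides of $y=1$. Unequal residues would have left a logarithmic divergence.

It remains to bound $K_D$, where $c=e+\ub$. Its last term gives $\phi/(cuy)\lesssim1/c$. The numerator of $\Psi$ is
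\[
\lesssim\frac{1+|\ell'/\ell|}{c\,\ub}+\frac{|\ell'/\ell|}{c\,e}\;.
\]
For $\Psi(u,-k)$ the denominator is at least $u+|k|^2/e$. This gives $\phi\,|\av\Psi|\lesssim1/c+(ue)^{-1/2}$.

For $\Psi(u-k,k-1)$ the denominator is at least $\ub+|1-k|^2/e$. We bound it below by $\ub^{1-\gamma/4}(|1-k|^2/e)^{\gamma/4}$ in the first term, where we also use $|\ell'/\ell|\leq1+\ub/|k-u|$. In the second term we bound it by $2|1-k|\sqrt{\ub/e}$. Then
\[
\phi\,|\av\Psi|\lesssim\frac{\ub^{\gamma/4-1}}c+\frac{\ub^{\gamma-1/2}}{c\sqrt e}\;.
\]
All these bounds are integrable, since $\int_0^\infty de/(c\sqrt e)=\pi/\sqrt{\ub}$. The one-loop nucleon vertex therefore has no end-point divergence.

\subsection{The Pomeron at one loop}

In the high-energy expansion, $F_\sigma$ is the photon impact factor folded with the correlator of two dipoles. Ref.~\cite{BGISW} gives the one-loop $\gamma^*_{L,T}\to\rho_L$ impact factor at any momentum transfer, with a cutoff $k^->\sigma'q^-$ on the gluon. It is finite after renormalization of the $\rho^0$ DA. We call its two-gluon term $J_{\sigma'}(k)$, normalized so that its lowest order is $J$.

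The correlator does not depend on the process. It was studied in \cite{BB} and computed with these cutoffs in ${\cal N}=4$ Yang--Mills theory in \cite{BC}. We obtain its QCD form from the unitarity relation for the scattering of colourless states \cite{FF}. Put $\Sigma=\sigma\sigma's_1$.

An $s$-channel gluon of transverse momentum $k-u$ belongs to neither impact factor over a rapidity interval $\ln(\Sigma/|k-u|^2)$. In that interval it is emitted with the kernel $(\alpha_sN/\pi){\cal R}$.

The virtual correction to an exchanged gluon of momentum $\ell$ is the one-loop quark--quark amplitude minus the two vertex corrections already contained in the impact factors. At squared energy $\hat s$, the real part of this amplitude relative to the Born term is \cite{FFQ}
\[
\frac{2N}\epsilon\ln\frac{\hat s}{|\ell|^2}+N\Big(-\frac2{\epsilon^2}+\frac2{3\epsilon}+\frac{13}9+\pi^2\Big)-n_f\Big(\frac2{3\epsilon}+\frac{10}9\Big)+\frac2N\Big(\frac1{\epsilon^2}+\frac3{2\epsilon}+4\Big)\;,
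\]
in units of $(\alpha_s/4\pi)c_\Gamma(\mu^2/|\ell|^2)^\epsilon$ and before coupling renormalization.

The vertex corrections are given by (\ref{R}). In their $1/N$ parts the cutoff can be removed at fixed $\epsilon$, since it drops out of colour-singlet impact factors. The first line of (\ref{R}) then reproduces the last term above, which is a third check. The two logarithms $L_u$ add up to $\ln(\hat s/\Sigma)$, so the remainder is
\[
\frac{2N}\epsilon\ln\frac\Sigma{|\ell|^2}-\frac{2N}{\epsilon^2}+\frac{\beta_0}\epsilon+a_0\;,\qquad
\beta_0=\frac{11N-2n_f}3\;,\quad a_0=\Big(\frac{67}9-\frac{\pi^2}3\Big)N-\frac{10}9n_f\;.
\]
The $\beta_0$ pole renormalizes the coupling. Summed over $\ell=u,\ub$, the other poles cancel against real emission with $|k-u|<\delta$, which gives
\[
\frac{\alpha_sN}\pi\,F(u)\,c_\Gamma\Big(\frac{\mu^2}{\delta^2}\Big)^\epsilon\Big[\frac1{\epsilon^2}-\frac1\epsilon\ln\frac\Sigma{\delta^2}\Big]\;.
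\]
Even signature replaces $\ln\Sigma$ by $\ln\Sigma-i\pi/2$. With ${\cal L}(\ell)=\ln(\Sigma/|\ell|^2)-i\pi/2$ we obtain
\begin{align}
F_\sigma(u)={}&\frac{J_{\sigma'}(u)}{u^2\ub^2}+\frac{\alpha_s}{2\pi}F(u)\Big[\beta_0\ln\frac{\mu^2}{u\ub}+a_0\Big]\nonumber\\
&+\frac{\alpha_sN}\pi\lim_{\delta\to0}\Big\{\av{\theta(|k-u|-\delta)\,{\cal R}\,{\cal L}(k-u)}+\frac{F(u)}4\big[{\cal L}^2(u)+{\cal L}^2(\ub)-2{\cal L}^2(\delta)\big]\Big\}\;.\label{Fsigma}
\end{align}
The logarithm in the real emission term, including its phase, is the same as in \cite{BC}. By (\ref{BFKL}), $\partial F_\sigma/\partial\ln\sigma=(\alpha_sN/\pi)B$, so (\ref{main}) does not depend on $\sigma$. By the estimates of the previous subsection, the terms after the first in (\ref{Fsigma}) are $\lesssim m^{\gamma-2}$, and their $u$ integral converges.

\section{Results and conclusions}

Eqs.~(\ref{main})--(\ref{WPsi}) and (\ref{Fsigma}) give the amplitudes of (\ref{procT}) and (\ref{procL}) at next-to-leading order. For the corrections to the nucleon vertex and to the exchanged gluons they answer the question of \cite{IPST}: factorization holds, and the end-point singularities remain compensated. The transverse meson still selects the chiral-odd GPDs. Three features are absent from the Born term.

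First, the amplitude depends on the transversity GPDs in the DGLAP region $|x|>\xi$, through $K_1+K_D$. This is the region that contains the forward limit $h_1(x)$.

Second, the poles of $K_1$ measure the GPDs on the lines $x=\pm\xi$. For $h=h'=+$ and a symmetric DA, their absorptive part is
\begin{equation}\label{abs}
A_{\rm pole}=-\,i\,\frac{\alpha_sN}4\,\big[H(0)+H(1)\big]\int_0^1du\,\frac{\phi(u)}{u\ub}\av{\frac k{k-u}}\;.
\end{equation}
It adds to the signature phase in (\ref{Fsigma}). It comes only from diagrams in which the Pomeron couples to the gluon, which have no counterpart in single meson electroproduction.

Eq.~(\ref{abs}) can be evaluated for a longitudinal photon with $\tau\gg1$ and asymptotic DAs. Up to a common factor,
\[
F\simeq\re\frac1{k(1-k)^*}\quad(|k|^2\ll\tau)\;,\qquad
F\simeq-\int_0^1\frac{dz\;\tau z\bar z}{|k|^2(|k|^2+\tau z\bar z)}\quad(|k|\gg1)\;.
\]
Partial fractions and the integral quoted before (\ref{soft}) give $\av1=2-\ln\tau$ and $\av{1/(k-u)}=(\ln\ub)/u-(\ln u)/\ub$. Keeping only $H_T=H_T^u-H_T^d$, we find
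\begin{equation}
\frac{A_{\rm pole}}{A_0}\simeq i\,\frac{\alpha_sN}4\Big(\ln\frac{Q^2}{\vec p^{\;2}}-\frac{\pi^2}6\Big)\,
\frac{H_T(\xi,\xi,t)+H_T(-\xi,\xi,t)}{\frac1{2\xi}\int_{-\xi}^{\xi}dx\,H_T(x,\xi,t)}\;.
\end{equation}

Third, consider a photon polarized perpendicular to $\vec p$. Reflection symmetry gives $F(k^*)=-F(k)$ to all orders, so $F_\sigma(u)$, $Z$ and $S$ vanish. There is no Born amplitude for this polarization. The term of relative order $\alpha_s$ is given entirely by the part of $K$ proportional to $\omega_+-\omega_-$, and it requires only the Born impact factor.

Our result is a one-loop statement and does not prove factorization to all orders. We have taken $J_{\sigma'}$ from \cite{BGISW}. It vanishes at $u=0,1$ by colour neutrality, and any positive power is enough for convergence, but we have not examined the rate at which it vanishes. We have also not treated $Q^2=0$, where the hadronic component of the photon may contribute \cite{IPST}. The numerical effect of the correction on the cross sections of \cite{EPS,PS,CPS} remains to be evaluated.

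\end{document}
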